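\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{The kite of a constellation of centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu-Pampu showed that the Enriques diagram and the dual graph of a sequence of point blow-ups of a smooth surface both lie in one two-dimensional complex, its \emph{kite}. We extend this theorem to every dimension $d$ and to regular normal crossing centres of any dimension, above the closed point of any regular local ring. The kite is built canonically inside a space of valuations. Its cords form the Enriques diagram, and their alignments are those prescribed by Enriques. Its lateral cells form the dual complex. All intersection numbers are sums of contributions of its sails, and we determine exactly which data of the centres these contributions require. Conversely, the weighted dual complex determines the kite when the centres have dimension at most $d/2-1$. This bound is optimal for every $d\geq3$.
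\end{abstract}

\maketitle

\section{Introduction}

A composition of point blow-ups above a smooth point $O$ of a surface has two classical descriptions. The diagram of Enriques and Chisini \cite{EC} records how the centres arise from one another. The weighted dual graph records only the final exceptional divisor. Popescu-Pampu \cite[Theorem 6.2]{PP} placed both inside the \emph{kite}, a complex made of triangular \emph{sails} and of \emph{cords}. The cords form the Enriques diagram, whose straight lines are geodesics for a natural affine structure. The free lateral sides of the sails form the dual graph, and each self-intersection is minus the number of sails at the corresponding vertex.

Garc\'ia Barroso, Gonz\'alez P\'erez and Popescu-Pampu developed this into the theory of \emph{lotuses} \cite{GGP1,GGP2}, which also incorporates Eggers--Wall trees. That theory concerns surfaces. The last section of \cite{PP} defines a lotus in a lattice of any rank, with a view to continued fractions, but does not attach it to a sequence of blow-ups.

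In higher dimension, constellations of \emph{points} were studied in \cite{CGL}. Campillo and Reguera \cite{CR} proved that their intersection form, weighted dual polyhedron and weighted tree are equivalent data. Camaz\'on and Encinas \cite{CE} extended the equivalence between the intersection form and the proximity relation to perfect fields. For centres of positive dimension, proximity is considered in \cite{CE,Ca}, and the effect of a blow-up on the dual complex is described in \cite{St,dFKX}. I know of no earlier analogue of the kite theorem in dimension greater than two.

In this article I construct the kite of a sequence of blow-ups with arbitrary regular normal crossing centres, in any dimension $d$ and any characteristic. The idea is to define the sails of a centre as \emph{the valuations whose log discrepancy crosses the value $1$ when that centre is blown up}. This is explained in Sections \ref{sec:const}--\ref{sec:sails}.

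The main result (Theorem \ref{main}) states that \emph{the Enriques diagram is the tree of cords, the dual complex is the union of the lateral cells, and the intersection numbers on each stratum are sums over the sails arriving at its cell}. For $d=2$ this is the theorem of \cite{PP}. For point centres over an algebraically closed field, the sums are counts in every dimension (Corollary \ref{count}). In general they involve Segre numbers of those centres which are not strata. In Section \ref{sec:segre} I show that this is unavoidable: once the kite is given, these Segre numbers and the intersection numbers determine each other.

On a surface the dual graph determines the kite. In Section \ref{sec:converse} I find the exact range of this converse: \emph{the weighted dual complex determines the kite if all centres have dimension at most $d/2-1$, and for every $d\geq 3$ this fails when one more dimension is allowed} (Theorem \ref{converse}). Section \ref{sec:dominant} goes beyond this bound for sequences in which each centre dominates its predecessor. There the proximity relation is determined by the nef cone, and in dimension three by the weighted dual complex.

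\section{Constellations of infinitely near centres}\label{sec:const}

In this section I introduce \emph{constellations of centres}, \emph{proximity} and \emph{strata}, and I describe the effect of one blow-up on the strata.
\medskip

Let $R$ be a regular local ring of dimension $d\geq2$, with residue field $k$. Let $O$ be the closed point of $X_0=\operatorname{Spec}R$.

\begin{definition}
A \textbf{constellation} is a sequence $\cC=(Z_1,\dots,Z_n)$ of centres of successive blow-ups $\pi_i:X_i\to X_{i-1}$, subject to the following conditions. Denote by $E_i$ the exceptional divisor of $\pi_i$ and its strict transforms, and put $\partial X_i=E_1\cup\dots\cup E_i$. Then $Z_1=O$, and for $i\geq2$ the centre $Z_i\subset\partial X_{i-1}$ is closed, connected and regular. It has codimension $c_i\geq2$ in $X_{i-1}$ and has normal crossings with $\partial X_{i-1}$. We put $c_1=d$.
\end{definition}

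The normal crossing condition means that, at each point of $Z_i$, the centre and the components of $\partial X_{i-1}$ through the point are defined by parts of one regular system of parameters. Thus $X_i$ is regular and $\partial X_i$ is a simple normal crossing divisor, projective over $k$. I write $E_i^*$ for the total transforms of the exceptional divisor of $\pi_i$.

The centre $Z_i$ is \emph{proximate} to $Z_j$ if $j$ belongs to
$$P(i):=\{j<i: Z_i\subset E_j\}.$$
For $i\geq2$, its \emph{direct predecessor} has index $p(i):=\max P(i)$. The other elements of $P(i)$ are its \emph{indirect predecessors}. One has $|P(i)|\leq c_i$. I call $Z_i$ a \emph{satellite} if equality holds, and \emph{free} otherwise.

A \emph{stratum of $X_i$} is a connected component $S$ of $\bigcap_{j\in J}E_j$, where $J=J(S)$ is nonempty. A \emph{stratum of $Z_i$} is a connected component $W$ of $Z_i\cap\bigcap_{j\in Q}E_j$, where $Q=Q(W)$ is a possibly empty subset of $\{1,\dots,i-1\}\setminus P(i)$. For $K\subset P(i)$, put
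$$N_{W,K}:=\ker\Big(N_{Z_i}|_W\twoheadrightarrow\bigoplus_{j\in K}\cO(E_j)|_W\Big).$$
This bundle has rank $c_i-|K|$. Projective bundles are bundles of lines.

\begin{lemma}\label{strata}
\begin{enumerate}
\item A free centre contains no stratum of $X_{i-1}$. A satellite centre is a stratum of $X_{i-1}$, and its strata are the strata of $X_{i-1}$ which it contains.
\item The strata of $X_i$ contained in $E_i$ are, without repetition, the bundles $S(W,K):=\PP(N_{W,K})$, where $W$ is a stratum of $Z_i$, $K\subset P(i)$ and $|K|<c_i$. The index set of $S(W,K)$ is $\{i\}\cup K\cup Q(W)$.
\item The other strata of $X_i$ are the strict transforms of the strata $S\not\subset Z_i$ of $X_{i-1}$. Such a transform is the blow-up of $S$ along $S\cap Z_i$. The components of $S\cap Z_i$ are the strata $W\subset S$ of $Z_i$ with $Q(W)\subset J(S)$. Their normal bundles in $S$ are the $N_{W,J(S)\cap P(i)}$.
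\end{enumerate}
\end{lemma}

\begin{proof}
In adapted parameters, all the subschemes involved are coordinate subspaces. This gives (1) and (3). For (2), the strict transform of $E_j$ meets $E_i=\PP(N_{Z_i})$ along $\PP(N_{Z_i,\{j\}})$ if $j\in P(i)$, and along the preimage of $Z_i\cap E_j$ otherwise.
\end{proof}

\begin{example}\label{ex}
Let $d\geq3$. Choose a linear subspace $L\subset E_1\simeq\PP^{d-1}_k$ of dimension $w$, with $1\leq w\leq d-2$, and a rational point $A\in L$. Consider
$$\cC=(O,\ A,\ \text{strict transform of }L),\qquad \cC'=(O,\ L,\ \text{fibre over }A).$$
Both have the same last model, the blow-up of $X_1$ along the product of the ideals of $A$ and $L$. Indeed, in both cases one blows up one ideal and then the pull-back of the other, up to an invertible factor. However, $P(3)=\{1\}$ and $P'(3)=\{2\}$.
\end{example}

\section{The Enriques diagram and the dual complex of a constellation}

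In this section I define the two objects to be compared. The second one is realized from the start as a set of valuations.
\medskip

\begin{definition}
The \textbf{Enriques diagram} of $\cC$ is the tree with vertices $1,\dots,n$, rooted at $1$, with an edge from $p(i)$ to $i$ for each $i\geq2$. This edge is \textbf{straight} if $Z_i$ is a satellite, and \textbf{curved} otherwise. Two successive straight edges, ending at $j=p(i)$ and at $i$, \textbf{go straight on} if $Z_j$ and $Z_i$ have the same indirect predecessors. The vertex $i$ is decorated by $P(i)$ and $c_i$.
\end{definition}

For $d=2$ the last decoration is redundant, and this is the classical diagram.

I recall the standard construction of monomial valuations (see \cite[\S3]{JM}, and \cite[\S2]{CP} for mixed characteristic). Let $x_1,\dots,x_m$ be a regular system of parameters of a regular local ring. Every nonzero element is a finite sum $\sum u_\alpha x^\alpha$ of distinct monomials with unit coefficients. For $w\in\R_{\geq0}^m$, the number $\min\langle w,\alpha\rangle$ does not depend on this expression and defines a valuation. If some weights vanish, it is the monomial valuation of the localization at the prime ideal generated by the remaining parameters.

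Apply this at the generic point of a stratum $S$ of $X_i$, with equations of the $E_j$ as parameters. One gets a cone of valuations $\sigma(S)\simeq\R_{\geq0}^{J(S)}$, whose basis vectors are the $\nu_j:=\operatorname{ord}_{E_j}$. Its nonzero faces are the cones of the strata containing $S$. A valuation in its relative interior is centred at the generic point of $S$, so distinct cones have disjoint relative interiors. These cones form a complex $\Sigma_i$, with support $|\Sigma_i|$, as in \cite{BFJ,JM}. We put $\Sigma_0=\{0\}$.

Let $\ell_i:|\Sigma_i|\to\R$ be the sum of the coordinates. Let $y_i(\nu)$ be the value of $\nu$ on a local equation of $E_i^*$. On $\Sigma_i$, this is the coordinate associated with $E_i$. For a stratum $W$ of $Z_i$, put
$$\kappa(W):=\bigcup_K\sigma(S(W,K)).$$

\begin{lemma}\label{cones}
A stratum and its strict transform have the same cone. Moreover:
\begin{enumerate}
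\item If $Z_i$ is free, then $\kappa(W)=\sigma(S(W,P(i)))$. Its facet $\{y_i=0\}$ is the cone of the smallest stratum of $X_{i-1}$ containing $W$, or $\{0\}$ if $i=1$. One has $|\Sigma_{i-1}|=|\Sigma_i|\cap\{y_i=0\}$.
\item If $Z_i$ is a satellite, then $\kappa(W)=\sigma(W)$. The cones $\sigma(S(W,K))$ are linearly embedded in it and form its star subdivision at $\nu_i=\sum_{j\in P(i)}\nu_j$. One has $|\Sigma_{i-1}|=|\Sigma_i|$.
\end{enumerate}
In both cases, $\ell_{i-1}=\ell_i+(c_i-1)y_i$ on $|\Sigma_{i-1}|$.
\end{lemma}

\begin{proof}
A stratum and its strict transform have the same generic local ring. Together with Lemma \ref{strata}, this proves the first assertion and (1).

For (2), fix $m\in P(i)$. The substitution $x_j=x'_jx_m$, for $j\in P(i)\setminus\{m\}$, gives parameters along $S(W,P(i)\setminus\{m\})$. It transforms distinct monomials into distinct monomials. So the valuation with coordinates $y_i,(w'_j)$ on this stratum is monomial along $W$, with weights
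$$w_m=y_i,\qquad w_j=w'_j+y_i\quad(j\in P(i)\setminus\{m\}),\qquad w_j=w'_j\quad(j\in Q(W)).$$
These fill the part of $\sigma(W)$ where $w_m=\min_{j\in P(i)}w_j$. Adding the weights gives the last formula.
\end{proof}

By induction one obtains the following compatibility:
\begin{equation}\label{nest}
\parbox{0.82\textwidth}{\emph{if the relative interior of a cone of $\Sigma_i$ meets a cone of $\Sigma_m$, with $m\leq i$, then the first cone is linearly embedded in the second.}}
\end{equation}

For $t\in\R^n$, put
$$D_i=D_i(t):=-\sum_{j\leq i}t_jE_j\ \text{ on }X_i,\qquad \lambda_i:=t_i-\sum_{j\in P(i)}t_j.$$
Omitting pull-backs from the notation, one has
\begin{equation}\label{pull}
D_i=D_{i-1}-\lambda_iE_i,\qquad D_n=-\sum_i\lambda_iE_i^*.
\end{equation}
The $\lambda_i$ are coordinates on $\R^n$. Since $-E_i$ is $\pi_i$-ample, $D_i$ is ample on $\partial X_i$ when $\lambda_1\gg\dots\gg\lambda_i>0$.

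\begin{definition}
The \textbf{dual complex} of $X_i$ is $\cD_i:=|\Sigma_i|\cap\{\ell_i=1\}$. It has one simplex for each stratum $S$, and this cell is given the \textbf{weight}
$$\omega_S(t):=\int_S D_i(t)^{\dim S}.$$
The weighted dual complex of $\cC$ is $\cD_n$.
\end{definition}

Degrees are taken over $k$. Up to nonzero universal factors, the coefficients of $\omega_S$ are the intersection numbers of the $E_j$ on $S$. For $d=2$ and $k$ algebraically closed, the weights amount to the self-intersections.

\section{Construction of the sails and of the kite}\label{sec:sails}

In this section I associate a \emph{sail} with each stratum of each centre, and I show that the sails form a cell complex. Then I attach the \emph{cords}.
\medskip

\begin{definition}
The \textbf{sail} of a stratum $W$ of $Z_i$ is
$$v(W):=\{\nu\in\kappa(W):\ \ell_i(\nu)\leq1\leq\ell_i(\nu)+(c_i-1)y_i(\nu)\}.$$
\end{definition}

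For smooth varieties, the two functions compared with $1$ are the log discrepancies of $\nu$ over $X_i$ and over $X_{i-1}$. Put $T(j):=\nu_j$. These points are the \emph{full} vertices.

\begin{lemma}\label{simplex}
The sail $v(W)$ is a simplex. Its vertices are the \textbf{terminal} vertex $T(i)$, the \textbf{base} vertices $T(j)$ with $j\in P(i)$, the \textbf{transverse} vertices $T(j)$ with $j\in Q(W)$, and, if $Z_i$ is free, the \textbf{foot} $\nu_i/c_i$.
\end{lemma}

\begin{proof}
In the free case, $\kappa(W)$ has coordinates $y_i$ and $w_j$, for $j\in P(i)\cup Q(W)$. The barycentric coordinates with respect to the listed points are the $w_j$ and positive multiples of $1-\ell_i$ and of $\ell_i+(c_i-1)y_i-1$.

In the satellite case, use the coordinates $w_j$ of $\sigma(W)$, and put $a=(\sum w_j-1)/(c_i-1)$. The inequalities defining $v(W)$ become $0\leq a\leq\min_{j\in P(i)}w_j$. The barycentric coordinates are $a$, the $w_j-a$ for $j\in P(i)$, and the $w_j$ for $j\in Q(W)$.
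\end{proof}

Let $\cV_i$ be the union of the sails of $Z_1,\dots,Z_i$.

\begin{proposition}\label{glue}
\begin{enumerate}
\item Every ray of $|\Sigma_i|$ meets $\cV_i$ in a segment, whose outer end is the point of the ray lying on $\cD_i$.
\item If $W$ is a stratum of $Z_i$, then $v(W)\cap\cV_{i-1}$ is the face spanned by the base and transverse vertices. For $i\geq2$, it is the cell of $\cD_{i-1}$ of the smallest stratum containing $W$.
\item The faces of the sails make $\cV_i$ a regular cell complex, and $\cD_i$ is a subcomplex.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $i$, with $\cV_0=\emptyset$. A ray on which $y_i=0$ lies in $|\Sigma_{i-1}|$, and $\ell_i=\ell_{i-1}$ on it. The new sails contain at most its point on $\cD_{i-1}$.

A ray on which $y_i>0$ lies in some $\kappa(W)$. The new sails cut on it the segment going from $\ell_i+(c_i-1)y_i=1$ to $\ell_i=1$. If $Z_i$ is free, the ray misses $\cV_{i-1}$. If $Z_i$ is a satellite, the inner end of this segment lies on $\cD_{i-1}$, so the segment prolongs the old one. This proves (1) and gives $v(W)\cap\cV_{i-1}=\kappa(W)\cap\cD_{i-1}$. Now (2) follows from Lemma \ref{cones}.

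The remaining faces of $v(W)$ contain the terminal vertex or the foot, and their relative interiors miss $\cV_{i-1}$. Consider such a face, with transverse vertices indexed by $Q'$. It is a face of $v(W')$, where $W'\supset W$ is the stratum of $Z_i$ with $Q(W')=Q'$. Each of its interior points is centred on $X_{i-1}$ at the generic point of $W'$. An interior point therefore determines $W'$, and then the face. So distinct faces have disjoint relative interiors.

Finally, the cell of $S(W,K)$ is the face of $v(W)$ spanned by $T(i)$ and the $T(j)$ with $j\in K\cup Q(W)$. The other cells of $\cD_i$ are cells of $\cD_{i-1}$. This proves (3).
\end{proof}

\begin{definition}
The \textbf{starred point} of $Z_i$ is $I(i):=\frac12\nu_i$. For $i\geq2$, the \textbf{cord} of $Z_i$ is the segment $[I(p(i)),I(i)]$ in the cone $\sigma(S(Z_i,\{p(i)\}))$. The \textbf{kite} of $\cC$ consists of its sails and its cords. Its \textbf{charts} are the cones of all the complexes $\Sigma_m$.
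\end{definition}

Each sail and each cord lies in a chart. By \eqref{nest} the charts are linearly compatible, and they constitute the affine structure of the kite. Two cords are \emph{aligned} at a common end if, near that end, their union is a segment of some chart having this end in its interior.

The \emph{base} of a satellite $Z_i$ is the face of $v(Z_i)$ spanned by the base vertices. A cell of $\cV_n$ is \emph{lateral} if all its vertices are full and none of its faces is the base of a satellite.

\begin{remark}
Let $d=2$. The sail of $O$ is the segment $[\nu_1/2,\nu_1]$. The other free points give triangles $(\nu_{p(i)},\nu_i/2,\nu_i)$, and the satellites give triangles $(\nu_j,\nu_l,\nu_j+\nu_l)$. These are the axis, the half-sails and the simple sails of \cite{PP}, embedded as in Section 7 of that paper. The charts give the affine structure of its Section 5.

In toric geometry, representing a star subdivision by an attached simplex is the idea of Morelli's cobordisms \cite{Mo}. The view of a lotus as the history of the successive dual graphs comes from \cite{GGP1}.
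\end{remark}

\begin{example}\label{ex2}
Take $d=3$ in Example \ref{ex}. The sails of $\cC$ are the segment $[\nu_1/3,\nu_1]$, the triangles $(\nu_1,\nu_2/3,\nu_2)$ and $(\nu_1,\nu_3/2,\nu_3)$, and the tetrahedron $(\nu_1,\nu_2,\nu_3/2,\nu_3)$. The tetrahedron is the sail of the point $Z_3\cap E_2$, and $\nu_2$ is its transverse vertex. The lateral cells form the triangle $(\nu_1,\nu_2,\nu_3)$.
\end{example}

\section{The Enriques diagram and the dual complex as parts of the kite}

In this section I prove the main theorem. Then I make it more explicit for constellations of points.
\medskip

Let $S$ be a stratum of $X_n$, of dimension $\delta$. A sail \emph{arrives at} $S$ if the cell of $S$ is a face of it which contains all its transverse vertices. If this sail is $v(W)$, with $W$ a stratum of $Z_i$, its \emph{contribution} is
\begin{equation}\label{Phi}
\Phi_S(W):=\int_W(\lambda_i+D_{i-1})^{\delta}\;s(N_{Z_i})\prod_{j\in J(S)\cap P(i)}(1+E_j).
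\end{equation}
Here $s(N)=c(N)^{-1}$ is the total Segre class, $\lambda_i$ is a scalar, and the integral takes the degree of the zero-dimensional part. If $W$ is a rational point, then $\Phi_S(W)=\lambda_i^\delta$.

\begin{theorem}\label{main}
Let $\cC$ be a constellation in any dimension $d\geq2$.
\begin{enumerate}
\item The map $i\mapsto I(i)$ identifies the Enriques diagram with the union of the cords. An edge is straight if and only if its cord is contained in $\cV_n$. Two edges go straight on if and only if their cords are aligned. The smallest sail with terminal vertex $T(i)$ has as its other full vertices the $T(j)$ with $j\in P(i)$, and it cuts the segment $[T(i)/c_i,T(i)]$ on the ray of $T(i)$.
\item The dual complex $\cD_n$ is the union of the lateral cells. It is also the set of outer ends of the segments cut by $\cV_n$ on the rays.
\item Let $S$ be a stratum of $X_n$. Exactly one sail $v(W_0)$ arriving at $S$ has its terminal vertex in the cell of $S$, and
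\begin{equation}\label{formula}
\omega_S=\Phi_S(W_0)-\sum_{W\neq W_0}\Phi_S(W),
\end{equation}
the sum being taken over the other sails arriving at $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The cord of $Z_i$ is the image, under the homothety of ratio $1/2$, of the edge $[T(p(i)),T(i)]$ of $v(Z_i)$. These are distinct edges of the cell complex $\cV_n$. So the cords form a tree isomorphic to the Enriques diagram. The last assertion of (1) follows from Lemma \ref{simplex}, applied to $v(Z_i)$.

Put $j=p(i)$, and suppose that $Z_i$ is free. The points of its open cord which are near $I(j)$ satisfy $y_i>0$ and $\ell_i+(c_i-1)y_i<1$. They lie before the inner end of the segment cut by $\cV_i$ on their ray. Later sails only prolong this segment outwards, so the cord is not contained in $\cV_n$.

Suppose that $Z_i$ is a satellite. It is a stratum whose largest index is $j$. By Lemma \ref{strata}, there are a stratum $W$ of $Z_j$ and a set $K\subset P(j)$ such that
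\begin{equation}\label{born}
\sigma(Z_i)=\sigma(S(W,K)),\qquad P(i)=\{j\}\cup K\cup Q(W).
\end{equation}
The cord lies in this cone, on which $\ell_j=\ell_{i-1}$. The linear function $\ell_j+(c_j-1)y_j$ takes the values $c_j/2$ and $(c_i+c_j-1)/2$ at the ends of the cord. It is therefore at least $1$ on the cord, while $\ell_i=1/2$ there. So the points of the cord with $\ell_j\leq1$ lie in $v(W)$, and the others lie in $v(Z_i)$.

Now let two cords be aligned at $I(j)$, in a cone $\sigma$ of $\Sigma_m$. If $m\geq j$, the ray of $\nu_j$ is a face of $\sigma$. It would then contain both cords near $I(j)$, which is false. So $m<j$, and Lemma \ref{cones}(1) shows that $Z_j$ is a satellite.

At least one of the two cords is the cord of some $Z_i$ with $p(i)=j$. It has points of $|\Sigma_{i-1}|$ with $y_i>0$, so $Z_i$ is a satellite too. With the notation of \eqref{born}, its interior lies in the relative interior of the cone $\sigma(W)$ of $\Sigma_{j-1}$. Hence $\sigma(W)$ is linearly embedded in $\sigma$, by \eqref{nest}. In $\sigma(W)$, the cords of $Z_i$ and $Z_j$ have directions
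$$\nu_i-\nu_j=\sum_{l\in P(i)\setminus\{j\}}\nu_l,\qquad \nu_j-\nu_{p(j)}=\sum_{l\in P(j)\setminus\{p(j)\}}\nu_l.$$
The first vector belongs to the strictly convex cone $\sigma$, so two cords leaving $I(j)$ cannot be aligned. The two vectors are sums of distinct basis vectors of $\sigma(W)$. They are positively proportional exactly when the two sets of indirect predecessors coincide. This proves one implication, and the same formulas prove the converse in the chart $\sigma(W)$.

(2) The second assertion is Proposition \ref{glue}(1). We prove the first by induction on $n$. The old cells which cease to be lateral are those having the base of a satellite $Z_n$ as a face. They correspond to the strata contained in $Z_n$. The new cells which have only full vertices and do not contain such a base are the cells of the strata $S(W,K)$. They are lateral, because their old faces are cells of $\cD_{n-1}$. We conclude by Lemma \ref{strata}.

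(3) Put $m=\max J(S)$, and let $S_i$ be the image of $S$ in $X_i$ for $i\geq m$. By Lemma \ref{strata}, $S_m=S(W_0,K)$ for a unique stratum $W_0$ of $Z_m$, with $K=J(S)\cap P(m)$. No sail of an earlier centre has the vertex $T(m)$. By the proof of Proposition \ref{glue}, $v(W_0)$ is the only sail of $Z_m$ arriving at $S$.

For $i>m$, Proposition \ref{glue}(2) shows that the cell of $S$ is a face of $v(W)$ if and only if $W\subset S_{i-1}$. So the sails of $Z_i$ arriving at $S$ are those of the components of $S_{i-1}\cap Z_i$.

Let $W$ be one of these strata of $Z_i$, with $i\geq m$. Put $w=\dim W$ and $N=N_{W,J(S)\cap P(i)}$. By the Whitney formula,
$$\Phi_S(W)=\sum_{q=0}^{w}\binom{\delta}{q}\lambda_i^{\delta-q}\int_W D_{i-1}^q\,s_{w-q}(N).$$
On $\PP(N)$, the class $h=-E_i$ is $c_1(\cO(1))$, and $h^{\operatorname{rk}N-1+a}$ pushes forward to $s_a(N)$ \cite[\S3.1]{Fu}.

For $i=m$ one has $\delta=w+\operatorname{rk}N-1$. Hence $\int_{S_m}(D_{m-1}+\lambda_mh)^\delta=\Phi_S(W_0)$. For $i>m$ one has $\delta=w+\operatorname{rk}N$, and $\PP(N)$ is the exceptional divisor of $S_i\to S_{i-1}$ above $W$. By \eqref{pull},
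$$\int_{S_i}D_i^\delta-\int_{S_{i-1}}D_{i-1}^\delta=-\sum_W\sum_{q<\delta}\binom{\delta}{q}\lambda_i^{\delta-q}\int_{\PP(N)}D_{i-1}^q\,h^{\delta-q-1}=-\sum_W\Phi_S(W).$$
Summing over $i$ gives \eqref{formula}.
\end{proof}

\begin{example}
In Example \ref{ex2}, two sails arrive at the curve $E_1\cap E_2$: the triangle $v(A)$ and the tetrahedron. Its weight is $\lambda_2-\lambda_3=t_2-t_3$. So $E_1,E_2,E_3$ have degrees $0,-1,1$ on this curve.
\end{example}

\begin{corollary}\label{count}
Assume that $k$ is algebraically closed and that all centres are points. Let $S$ be a stratum of positive dimension, put $m=\max J(S)$, and let $N$ be the number of sails having the cell of $S$ as a face. If the integers $a_j\geq0$ have sum $\dim S$, then
$$\int_S\prod_{j\in J(S)}E_j^{a_j}=(-1)^{a_m}+1-N.$$
In particular, for even $d$, the number $E_j^d$ is minus the number of sails with vertex $T(j)$.
\end{corollary}

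\begin{proof}
There are no transverse vertices, so \eqref{formula} reads $\omega_S=\lambda_m^\delta-\sum\lambda_i^\delta$, with $N-1$ terms in the sum. One has $J(S)\setminus\{m\}\subset P(m)$, and $J(S)\subset P(i)$ for each $i$ in the sum. Compare the coefficients of $\prod t_j^{a_j}$.
\end{proof}

On a surface, Enriques draws on one line the points proximate to a given point. In higher dimension this line becomes a hyperplane.

\begin{proposition}
Assume that all centres are points. The function
$$\phi_j:=\ell_n+(d-1)\Big(\sum_{l>j}y_l-y_j\Big)$$
is linear on every cone of every $\Sigma_m$ with $m\geq j$. For $i>j$ one has $\phi_j(I(i))\geq1/2$, with equality if and only if $j\in P(i)$.
\end{proposition}

\begin{proof}
On $|\Sigma_m|$ one has $\ell_n+(d-1)\sum_{l>m}y_l=\ell_m$. The functions $y_l$ with $l\leq m$ are linear on the cones of $\Sigma_m$. This proves the first assertion. The identity $E_j^*=E_j+\sum_{l:\,j\in P(l)}E_l^*$ on $X_n$ gives, for $i>j$,
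$$\phi_j(\nu_i)=1+(d-1)\sum_{l>j,\ j\notin P(l)}y_l(\nu_i).$$
If $j\notin P(i)$, the term $l=i$ is positive. If $j\in P(i)$, $l>j$ and $y_l(\nu_i)>0$, then the point $Z_l$ is the image of $Z_i$. It therefore lies on $E_j$, so all terms vanish.
\end{proof}

\section{The Segre polynomials of the sails}\label{sec:segre}

In this section I determine exactly what must be added to the kite in order to know the weights.
\medskip

An \emph{isomorphism of kites} is a bijection $|\Sigma_n|\to|\Sigma'_n|$ with the following properties for each $i$: it sends $\nu_i$ to $\nu'_i$, it maps the cones of $\Sigma_i$ linearly onto those of $\Sigma'_i$, and it maps the sails of $Z_i$ onto those of $Z'_i$. It then preserves the cords and the Enriques diagram. Isomorphisms of dual complexes will always be extended linearly to the cones.

\begin{definition}
The \textbf{Segre polynomial} of the sail of a stratum $W$ of $Z_i$, of dimension $w$, is
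$$\varsigma_W(t):=\sum_{q=0}^w\int_W D_{i-1}(t)^q\,s_{w-q}(N_{Z_i}).$$
\end{definition}

By polarization, $\varsigma_W$ determines all the contributions \eqref{Phi} of the sail. In the other direction, \eqref{formula} gives on $X_i$, with $\delta=w+c_i-1$,
\begin{equation}\label{top}
\omega_{S(W,\emptyset)}=\sum_{q=0}^w\binom{\delta}{q}\lambda_i^{\delta-q}\int_WD_{i-1}^q\,s_{w-q}(N_{Z_i}).
\end{equation}
Some $D_{i-1}(t)$ is ample on $W$, so the term $q=w$ is nonzero. Thus $\lambda_i$ divides this polynomial exactly $c_i-1$ times.

\begin{lemma}\label{descent}
Let $f:\cD_n\to\cD'_n$ be an isomorphism of weighted dual complexes which sends $T(n)$ to $T'(n)$ and $P(n)$ to $P'(n)$. Then $f$ maps the sails of $Z_n$ onto those of $Z'_n$ and preserves their Segre polynomials. It restricts to an isomorphism $\cD_{n-1}\to\cD'_{n-1}$ of weighted complexes.
\end{lemma}

\begin{proof}
The strata $W$ of $Z_n$ correspond to the cells $S(W,\emptyset)$. These are the cells having $T(n)$ as a vertex and no vertex in $P(n)$. The set $\kappa(W)$ is the union of the cones which contain the cone of $S(W,\emptyset)$ and whose additional vertices are in $P(n)$. So $f$ respects the sets $\kappa(W)$.

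The forms $\lambda_n,t_1,\dots,t_{n-1}$ are independent. Hence \eqref{top} shows that $f$ preserves $c_n$ and the polynomials $\varsigma_W$. It therefore preserves the sails, and the property of being a satellite.

The cones of $\Sigma_{n-1}$ are the cones of $\Sigma_n$ not containing $\nu_n$ and, for a satellite, the $\kappa(W)$. The linear structure of the latter is fixed by the relation $\nu_n=\sum_{j\in P(n)}\nu_j$. The weight of a stratum of the first kind is obtained by setting $\lambda_n=0$ in the weight of its strict transform. The weight of a stratum $W$ of the second kind is the part of degree $\dim W$ of $\varsigma_W$.
\end{proof}

\begin{theorem}\label{segre}
An isomorphism of kites preserves the weights of the dual complexes if and only if it preserves the Segre polynomials of the sails of the free centres. In particular, if $k$ is algebraically closed and every centre is a point or a stratum, the kite alone determines all the weights.
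\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{descent}, by descending induction. For sufficiency, assume that the Segre polynomials of $Z_1,\dots,Z_{i-1}$ and the weights of $\cD_{i-1}$ are preserved. If $Z_i$ is a satellite, then $N_{Z_i}=\bigoplus_{j\in P(i)}\cO(E_j)|_{Z_i}$. So each $\varsigma_W$ is computed from the weight of $W$ in $\cD_{i-1}$. Thus the Segre polynomials of $Z_i$ are preserved in all cases, and \eqref{formula} gives the weights of $\cD_i$. For the last assertion, the Segre polynomial of a rational point is $1$.
\end{proof}

\begin{example}
Let $d=3$, and let $Z_2\subset E_1\simeq\PP^2$ be a smooth curve of degree $a$. The kite of $(O,Z_2)$ does not depend on $a$, whereas $\varsigma_{Z_2}=at_1+a-a^2$. So the weights cannot be obtained by counting cells for arbitrary centres.
\end{example}

\section{Recovering the kite from the dual complex}\label{sec:converse}

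In this section I find the largest bound on the dimension of the centres under which the weighted dual complex determines the kite.
\medskip

If $Z_{i+1}$ is disjoint from $E_i$, the two blow-ups may be performed in the opposite order. Apart from the numbering, this changes neither $X_n$, nor the sails, nor the cords, nor the set of charts. I call \emph{reordering} a succession of such exchanges.

\begin{theorem}\label{converse}
\begin{enumerate}
\item Let $\cC$ and $\cC'$ be constellations in dimension $d$, all of whose centres have dimension at most $d/2-1$. After reordering $\cC$, any given isomorphism between their weighted dual complexes becomes an isomorphism of kites which preserves all Segre polynomials. In particular, it identifies the Enriques diagrams.
\item For every $d\geq3$ there are two constellations, with centres of dimension at most $\lfloor d/2\rfloor$, which have isomorphic weighted dual complexes and whose Enriques diagrams are not isomorphic as rooted trees.
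\end{enumerate}
\end{theorem}

\begin{proof}
For (2), take $w=\lfloor d/2\rfloor$ in Example \ref{ex}. The fibre over $A$ has dimension $d-w-1\leq w$. The two constellations have the same last model. The root has two successors in $\cC$ and one in $\cC'$.

For (1), put $r=\lceil d/2\rceil$ and $e=d-1-r$. Then $e<r$, and all centres have dimension at most $e$. Let $E_m$ be the component of $\partial X_n$ which corresponds to the last component $E'_n$. Let $\mu$ be the form $\lambda'_n$, written in the variables of $\cC$. The coefficient of $t_m$ in $\mu$ is $1$, and the other coefficients are $0$ or $-1$.

Since $c'_n-1\geq r$, formula \eqref{top} shows that $\mu^r$ divides $\omega_{E_m}$. So the derivatives of order $e$ of $\omega_{E_m}$ vanish on the hyperplane $\mu=0$. This means that, for every product $\Pi$ of $e$ divisors supported on $\partial X_n$,
\begin{equation}\label{van}
\int_{E_m}D_n(t)^r\,\Pi=0\qquad\text{whenever }\mu(t)=0.
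\end{equation}

\emph{First step: $\mu=\lambda_m$.} Put $w=\dim Z_m$. Choose $B=D_{m-1}(t^0)$ ample on $Z_m$, and take $\Pi=B^w(-E_m^*)^{e-w}$. On $X_m$, where $E_m$ is a projective bundle over $Z_m$, one has
$$\int_{E_m}D_m^r\,\Pi=b\lambda_m^r,\qquad b=\int_{Z_m}B^w>0.$$

For $l>m$, the class $(D_l^r-D_{l-1}^r)\cap[E_m]$ has dimension $e$ and is supported on $E_l\cap E_m$. Its push-forward to $Z_l\cap E_m$ vanishes unless $\dim Z_l=e$ and $m\in P(l)$. In that case $E_l\cap E_m$ is a $\PP^{r-1}$-bundle over $Z_l$. Only the term $(-\lambda_lE_l)^r$ then survives, and the push-forward is $-\lambda_l^r[Z_l]$. By the projection formula, there are integers $b_l$ such that
\begin{equation}\label{diag}
\int_{E_m}D_n^r\,\Pi=b\lambda_m^r-\sum_{l:\ m\in P(l)}b_l\lambda_l^r.
\end{equation}
By \eqref{van}, $\mu$ divides this form.

Suppose that $d\geq3$, so that $r\geq2$. A diagonal form of degree $r$ with at least three nonzero terms is irreducible over $\mathbb C$, since it defines a smooth projective hypersurface of positive dimension. Hence \eqref{diag} has at most two terms. So $\mu$ is proportional either to $\lambda_m$, or to $\lambda_m-\alpha\lambda_l$ with $\alpha\neq0$ and $m\in P(l)$. In the latter form, $t_m$ and $t_l$ have coefficients $1+\alpha$ and $-\alpha$. This pair is proportional neither to $(1,0)$ nor to $(1,-1)$. Therefore $\mu=\lambda_m$.

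Suppose that $d=2$. Then $r=1$, and each $b_l$ is the degree of the point $Z_l$, which is positive. If the sum in \eqref{diag} is not empty, let $l$ be its largest index. The coefficients of $t_m$ and $t_l$ are $b+\sum_u b_u$ and $-b_l$. This is impossible for the same reason. So $\mu=\lambda_m$ again.

\emph{Second step: no later centre meets $E_m$.} Suppose that $Y=Z_l\cap E_m$ is nonempty in $X_{l-1}$, for some $l>m$. It is regular, of pure dimension $u\leq e$, and its codimension in $E_m$ is $d-1-u\geq r$. Choose a divisor $B$ supported on $\partial X_{l-1}$ and ample on it. Then
$$\int_{E_m}(-E_l^*)^{d-1-u}B^u=-\int_YB^u\neq0.$$
But $-E_l^*=D_n(t)$ for a vector $t$ with $\lambda_m(t)=0$. This contradicts \eqref{van}.

\emph{Conclusion.} By the second step, we may reorder $\cC$ so that $m=n$. By the first step, the isomorphism sends $P(n)$ to $P'(n)$. Lemma \ref{descent} now applies, and we conclude by induction on $n$.
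\end{proof}

\begin{remark}
The proof recovers the proximity relation from the weights of the vertices alone, that is, from the numbers $E_{j_1}\cdots E_{j_d}$. For point centres this is the result of \cite{CR,CE}.

The vanishing of high powers of pulled-back classes on exceptional divisors was used by Bayraktar and Cantat \cite{BC} and by Truong \cite{Tr} to bound automorphism groups. They consider centres of dimension at most $s$ with $d\geq2s+3$. Here the diagonal form \eqref{diag} allows one to reach the limiting case $d=2s+2$.
\end{remark}

\section{Dominant constellations}\label{sec:dominant}

In this section I drop the bound on the dimension of the centres. Instead I forbid what happens in the constellation $\cC'$ of Example \ref{ex}, where a centre lies above a special point of its predecessor.
\medskip

\begin{definition}
A constellation is \textbf{dominant} if each $Z_i$, with $i\geq2$, is mapped onto $Z_{p(i)}$.
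\end{definition}

The generic points of the centres are then infinitely near points in the sense of Lipman \cite{Li}. Call \emph{descendants} of $j$ the vertices of the subtree of the Enriques diagram rooted at $j$, including $j$ itself.

In a dominant constellation, \emph{$E_i$ occurs in $E_j^*$ exactly when $i$ is a descendant of $j$, and it is then mapped onto $Z_j$}. Indeed, for $p(i)<j<i$, no component of $E_j^*$ contains $Z_i$. For $j\leq p(i)$, the divisors $E_i$ and $E_{p(i)}$ have the same image in $X_{j-1}$, and one argues by induction. In particular $P(i)$ consists of ancestors of $i$, so the proximity relation determines the tree.

A vector $t$ is \emph{nef} or \emph{ample} if $D_n(t)$ is so on $\partial X_n$. It is \emph{admissible} if all $\lambda_i(t)$ are nonnegative and the set $\{i:\lambda_i(t)>0\}$ is stable under $p$.

\begin{lemma}\label{adm}
Let $\cC$ be dominant. Suppose that $\int_{E_m}D_n(t)\,\Pi\geq0$ for every $m$ and every product $\Pi$ of $d-2$ nef divisors supported on $\partial X_n$. Then $t$ is admissible. In particular, nef vectors are admissible.
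\end{lemma}

\begin{proof}
Put $w=\dim Z_i$ and $\Pi=B^wA^{d-2-w}$, where $B$ is ample on $\partial X_{i-1}$ and $A$ is ample on $\partial X_i$. Since $E_i^*$ is effective, $E_i^*\cdot D_n\cdot\Pi\geq0$. By the projection formula, this number is a positive multiple of $\lambda_i$. So $\lambda_i\geq0$.

Suppose that $\lambda_i>0$ and $\lambda_j=0$, where $j=p(i)$. Then $D_n=D_{j-1}-G$, where $G=\sum_{l>j}\lambda_lE_l^*$ is effective and contains $E_i$ but not $E_j$. The fibre of $X_n\to X_{j-1}$ over the generic point of $Z_j$ is connected. It is covered by the components of $E_j^*$, and it meets all of them. So some component $E_m$ of $E_j^*$ is not contained in $G$ and meets $G$ along a divisor which dominates $Z_j$.

Now take $w=\dim Z_j$, with $B$ ample on $\partial X_{j-1}$ and $A$ ample on $\partial X_n$. Since $D_{j-1}B^w$ vanishes on $E_m$, we get $\int_{E_m}D_n\Pi=-\int_{E_m}G\,\Pi<0$. This is a contradiction.
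\end{proof}

\begin{theorem}\label{dom}
Let $\cC$ and $\cC'$ be dominant constellations. A bijection between their exceptional components preserves the proximity relation in each of the following cases:
\begin{enumerate}
\item it identifies the cones of nef vectors;
\item $d=3$ and it comes from an isomorphism of weighted dual complexes.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify the two sets of components. We first show that \emph{a vector which is nef for one constellation is admissible for both}. In case (1) this is Lemma \ref{adm}.

In case (2), fix $m$, and let $q$ be the intersection form on the surface $E_m$. It is the same for both constellations. By the Hodge index theorem it has exactly one positive square. By Lemma \ref{adm} and continuity, it suffices to prove that $q(D,D')>0$ when $D=D_n(t)$ is ample for $\cC$ and $D'=D_n(t')$ is ample for $\cC'$. Ample vectors form an open set of admissible vectors, so their entries are positive. We may therefore rescale so that $t_m=t'_m$.

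Assume that $q(D,D')\leq0$. Then $D$ and $-D'$ lie in the same component of the positive cone of $q$. Let $G$ be a nonzero effective combination of the other components meeting $E_m$. Both $q(D,G)$ and $q(D',G)$ are positive, which forces $q(G,G)<0$. On $E_m$, the class $D-D'$ is a difference $G_+-G_-$ of two such combinations, possibly zero, with no common component. As $q(G_+,G_-)\geq0$, we get $q(D-D',D-D')\leq0$. This contradicts $q(D,D)+q(D',D')-2q(D,D')>0$.

We now treat both cases together. Let $(e_i)$ and $(e'_i)$ be the coefficient vectors of the total transforms in $\cC$ and $\cC'$. They are the bases of $\Z^n$ dual to $(\lambda_i)$ and $(\lambda'_i)$. We prove that $e_j=e'_j$ and $\lambda_j=\lambda'_j$, by induction along the order of $\cC'$. Let $U$ be the set of components preceding $j$ in $\cC'$, and let $\Delta$ be the support of $e'_j$. By the induction hypothesis, $U$ is stable under $p$.

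Some vector $\sum_{l\in U}b_le_l+be'_j$ with positive coefficients is nef for $\cC'$, hence admissible for $\cC$. Therefore $e'_j=\sum_{i\in V}a_ie_i$, where the $a_i$ are positive integers, $V\cap U=\emptyset$, and $U\cup V$ is stable under $p$. So $\Delta$ is the set of descendants of $V$ in $\cC$, and $U\cup\Delta$ is stable under $p$. Let $i$ be the first element of $\Delta$ in the order of $\cC$. Then $i\in V$, so $e'_j\geq e_i$ coordinatewise. All strict ancestors of $i$ in $\cC$ lie in $U$.

Let $m\in\Delta$, and let $l$ precede $i$ in $\cC$. We claim that $\lambda'_m(e_l)=0$. If $l\in U$, this holds because $e_l=e'_l$. Otherwise the support of $e_l$ avoids $U\cup\Delta$, whereas $\lambda'_m$ involves only coordinates in $U\cup\Delta$.

Choose a vector $t$ which is nef for $\cC$ and is a positive combination of $e_i$ and of the $e_l$ preceding it. By the claim, $\lambda'_m(t)$ is a fixed positive multiple of $\lambda'_m(e_i)$ for all $m\in\Delta$. Since $e_i$ is supported in $\Delta$, one has $e_i=\sum_{m\in\Delta}\lambda'_m(e_i)e'_m$. As $t$ is admissible for $\cC'$, these integer coefficients are nonnegative and that of $e'_j$ is positive. Hence $e_i\geq e'_j$, and so $e_i=e'_j$.

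Finally, let $t$ be any vector nef for $\cC$, and put
$$u=\sum_{l\notin U}\lambda_l(t)e_l=\sum_{l\notin U}\lambda'_l(t)e'_l.$$
Then $u\geq\lambda_i(t)e_i$, with equality in the coordinate $i$. Likewise $u\geq\lambda'_j(t)e'_j$, with equality in the coordinate $j$. So $\lambda_i(t)$ and $\lambda'_j(t)$ both equal the largest $a$ such that $u\geq ae_i$. Nef vectors span $\R^n$, so $\lambda_i=\lambda'_j$. Comparing the coefficients of these forms gives $i=j$ and $P(j)=P'(j)$.
\end{proof}

\begin{remark}
Example \ref{ex} shows that dominance cannot be dropped in either case. I do not know whether case (2) extends to $d\geq4$ for centres of dimension greater than $d/2-1$.
\end{remark}

\end{document}
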